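\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Stochastic traveling waves for an SIR model]{Stochastic traveling waves for a discrete diffusive SIR epidemic model with finite populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the discrete diffusive SIR model with births, deaths and general incidence when each site holds finitely many individuals, of order $N$. The migration rates are arbitrary, and the process is not monotone. Let $\Re_0>1$ and let $N$ be large but fixed. We prove that the epidemic on $\Z$ has exactly one stochastic traveling wave, and that this wave joins the disease-free law to the unique endemic law. Every surviving outbreak converges to the wave, and its front obeys a law of large numbers and a nondegenerate central limit theorem. The half-line $[c^*,\infty)$ of deterministic wave speeds is replaced by the single speed
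\[
c_N=c^*-\frac{\pi^2d_2\lambda^*\cosh\lambda^*+o(1)}{(\ln N)^2}.
\]
Uniqueness of the endemic law, and convergence of surviving outbreaks to it, hold in every dimension. The proofs turn the Lyapunov function of the deterministic model into an exact coupling of two epidemics.
\end{abstract}

\maketitle

\section{Introduction}

Spatial versions of the Kermack--McKendrick model \cite{KM} are meant to tell how fast a disease advances and what it leaves behind. For a population divided into patches and renewed by births, the standard model is
\begin{equation}\label{Model}
\left\{\begin{array}{l}
S_n'=d_1J[S]_n+\Lambda-\beta S_nf(I_n)-\mu_1S_n,\\[1mm]
I_n'=d_2J[I]_n+\beta S_nf(I_n)-\mu_2I_n,
\end{array}\right.\qquad n\in\Z^D .
\end{equation}
Here $J[u]_n=\sum_{y\sim n}(u_y-u_n)$ is the lattice Laplacian and all parameters are positive. For $D=1$ and $f(I)=I$, Chen, Guo and Hamel \cite{CGH} constructed traveling waves for all speeds $c\ge c^*$ and asked whether they tend to the endemic equilibrium. Zhang, Wang and Liu \cite{ZWL} proved that they do, for general $f$, by means of a Lyapunov functional. Later work treats the planar lattice \cite{ZSR}, nonlocal systems \cite{CW}, and the stability of waves in related systems with equal dispersal rates \cite{GS}.

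These waves are driven by an exponential tail, in which the density is far below one individual per patch. Mollison \cite{Mol} stressed that predictions resting on such densities need not hold for real populations. This is the first reason for the present paper. Does an epidemic made of individuals have a traveling wave? Is the wave unique and attracting, does it lead to an endemic state, and what is its speed? The law of large numbers \cite{Kur} behind \eqref{Model} cannot decide this, since it holds only on bounded time intervals.

The second reason is that the theory of random fronts relies heavily on monotonicity. Random waves for the noisy Fisher--KPP equation were constructed in \cite{MS}. The slowdown of order $(\ln N)^{-2}$ predicted by Brunet and Derrida \cite{BD} was proved for that equation in \cite{MMQ}, and for branching with selection in \cite{BG}. For an infection without recovery among random walkers with equal jump rates, there are a shape theorem \cite{KS} and a central limit theorem \cite{BR}; for unequal rates, see \cite{DS}. Large-population limits of a lattice SIR epidemic without births are studied in \cite{ZZ}.

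With recovery and births, an extra infective removes hosts that could have been infected later, so monotonicity fails. For the related forest fire model, Durrett and Neuhauser \cite{DN} proved the existence of an endemic stationary law. The closest results concern non-monotone populations in discrete time. Complete convergence was proved in \cite{BDe,BCCGO}. Birkner, Callegaro and \v Cern\'y \cite{BCC} recently obtained a law of large numbers for the front. In their Section 8.3 they raise two further questions, the central limit theorem and the convergence of the process seen from the front. We answer these questions for the epidemic, which has two species, unbounded rates and a random moving population ahead of the front.

Our model is the spatial form of Bartlett's epidemic with demography \cite{Bar}; see \cite{Mon} for finite graphs. A state is $\eta=(\eta_n)_{n\in\Z^D}$, where $\eta_n=(S_n,I_n)$ is a pair of nonnegative integers. Each site $n$ has the following transitions, which we call \emph{channels}:
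\begin{equation}\label{Rates}
\begin{array}{ll}
\text{a susceptible is born}&\text{at rate }N\Lambda,\\
\text{a susceptible dies}&\text{at rate }\mu_1S_n,\\
\text{a susceptible becomes infective}&\text{at rate }\beta S_nf(I_n/N),\\
\text{an infective is removed}&\text{at rate }\mu_2I_n,\\
\text{a susceptible jumps to a given neighbor}&\text{at rate }d_1S_n,\\
\text{an infective jumps to a given neighbor}&\text{at rate }d_2I_n.
\end{array}
\end{equation}
As $N\to\infty$, the process $\eta(t)/N$ follows \eqref{Model} on bounded time intervals.

\begin{assumption}\label{Assum}
The function $f\in C^1([0,\infty))$ satisfies:
\begin{itemize}
\item[(A1)] $f(0)=0$ and $f'>0$;
\item[(A2)] $f(I)/I$ is non-increasing;
\item[(A3)] $f(I)=f'(0)I+O(I^{1+\alpha})$ as $I\to0$, for some $\alpha>0$.
\end{itemize}
\end{assumption}

Conditions (A1) and (A2) are those of \cite{ZWL}, and (A3) is used only in Section 4. Put $S^0=\Lambda/\mu_1$. We always assume $\Re_0=\beta S^0f'(0)/\mu_2>1$, so that \eqref{Model} has a unique positive constant equilibrium $E^*=(S^*,I^*)$ \cite{Kor}. The disease-free equilibrium corresponds to the law $\nu_N^0$ under which $I\equiv0$ and the $S_n$ are independent Poisson variables of mean $NS^0$.

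Let $|n|$ be the maximum norm, $|\eta_n|=S_n+I_n$ and $(\theta_x\eta)_n=\eta_{n+x}$. The state space is
\[
\Omega=\{\eta:\|\eta\|<\infty\},\qquad \|\eta\|=\sup_n\frac{|\eta_n|}{(1+|n|)^{1/4}} .
\]
An \emph{outbreak} is an epidemic started from a state in $\Omega$ with a finite, positive number of infectives. It \emph{survives} if $I(t)\not\equiv0$ for all $t$. When $D=1$, the front and the state seen from the front are
\[
X(t)=\sup\{n:I_n(t)>0\},\qquad \hat\eta(t)=\theta_{X(t)}\eta(t).
\]

\begin{defn}
A \emph{traveling wave} is a probability law $\nu$ on $\Omega$ such that, for the epidemic started from $\nu$ and every $t\ge0$, the front $X(t)$ is almost surely finite and $\hat\eta(t)$ has law $\nu$.
\end{defn}

The main results are Theorems \ref{MainTh}, \ref{ThEnd} and \ref{ThSpeed}. Their proofs borrow the Lyapunov function of \cite{Kor,ZWL}, the comparison with oriented percolation \cite{Dur}, the idea of coupling near a stable equilibrium \cite{BDe}, and restarts at the front in the spirit of \cite{Kuc,BCC}. The test functions and the strategy for the speed come from \cite{BD,MMQ}. One difficulty needs a separate device. The Lyapunov function brings two epidemics only to within $O(1)$ individuals per site. We remove the remaining differences by decoupling two of the channels for very short periods.

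Section 2 contains the basic estimates. Section 3 proves existence, uniqueness and attraction of the wave. Section 4 finds its speed and excludes waves of speed $c\ge c^*$. Section 5 gives examples and open questions. The longer proofs of lemmas are in the appendices.

\section{Preliminaries}

Throughout, $N$ is large and
\[
m=\ln N,\qquad \eps=e^{-\sqrt m},\qquad q=2Dd_2+\mu_2 .
\]
Thus $1/\eps$ exceeds every power of $m$ and is $N^{o(1)}$. The letters $c,C$ denote positive constants which may change from line to line. They do not depend on $N$ unless we say so.

Each channel is driven by its own unit Poisson measure on $[0,\infty)^2$. It fires at time $t$ when there is an atom $(t,u)$ with $u$ below its current rate. Appendix A shows that this defines a unique Markov process in $\Omega$. It also shows that the law of the process in bounded space-time sets is continuous in the initial state on each compact set $\{\|\eta\|\le M\}$, for the product topology. Several \emph{copies} of the epidemic may be run together, provided that each is driven by Poisson measures in a common filtration $(\mathcal F_t)$.

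\subsection{Fluctuations and a priori bounds}
A random set $\mathcal B$ is \emph{$p$-sparse} if $\PP(F\subset\mathcal B)\le p^{|F|}$ for every finite $F$. A union of $k$ such sets is $kp^{1/k}$-sparse. So is the set of points related to a point of $\mathcal B$, under any relation in which each point, on either side, has at most $k$ partners. Both facts follow by choosing a witness for each point of $F$.

A \emph{cell} $(n,k)$ is the set $\{n\}\times[k,k+1]$, with $k\ge0$ an integer. For a channel at $n$, let $\mathsf R(t)$ be its number of firings in $[k,t]$, and let $\mathsf A(t)$ be the integral of its rate over $[k,t]$. Define
\[
\Xi_{n,k}=\max_{\text{channels at }n}\ \sup_{k\le t\le k+1}\big(\eps|\mathsf R(t)-\mathsf A(t)|-\eps^2\mathsf A(t)\big),
\]
so that
\begin{equation}\label{Noise}
|\mathsf R(t)-\mathsf A(t)|\le\eps\mathsf A(t)+\Xi_{n,k}/\eps .
\end{equation}
The cell is \emph{quiet} if $\Xi_{n,k}\le1/\eps$. It is \emph{regular} if $\Xi_{y,l}\le(1+|y-n|+k-l)^{D+2}/\eps$ for all $y$ and all $0\le l\le k$.

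\begin{lem}\label{LemNoise}
For every finite set $F$ of cells and all $u_z\ge0$,
\[
\PP(\Xi_z>u_z\text{ for all }z\in F)\le\prod_{z\in F}Ce^{-u_z}.
\]
The irregular cells, and hence the cells that are not quiet, form an $e^{-c/\eps}$-sparse set.
\end{lem}

\begin{proof}
Since $e^{\pm\eps}-1\le\pm\eps+\eps^2$, the processes $\exp(\pm\eps(\mathsf R-\mathsf A)-\eps^2\mathsf A)$ are supermartingales. Choose a channel and a sign in each cell $z\in F$, and stop the corresponding process when it exceeds $e^{u_z}$. These processes have no common jumps, so their product is a supermartingale. Summing over the choices gives the first claim.

For each irregular $z\in F$, choose a cell $z'$ which violates the defining inequality. If the farthest cell that chose $z'$ is at distance $r$ from it, then the sum of $1+|z-z'|$ over all cells that chose $z'$ is at most $C(1+r)^{D+2}$. A given assignment therefore has probability at most $\prod_{z\in F}e^{-c(1+|z-z'|)/\eps}$. Now sum over the assignments.
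\end{proof}

The next two lemmas remain true if jumps across some edges are suppressed.

\begin{lem}\label{LemPop}
For all $n$ and $t$,
\[
|\eta_n(t)|\le CN+Ce^{-ct}\|\eta(0)\|(1+|n|)^{1/4}+\frac C\eps\sum_{y}\sum_{0\le l\le t}e^{-c(|y-n|+t-l)}\Xi_{y,l}.
\]
The middle term may be omitted if $\sup_n|\eta_n(0)|\le N$. In particular, there is $C_0\ge 1$ such that $|\eta_n(t)|\le C_0N$ on every regular cell where the middle term is absent or at most $N$.
\end{lem}

A \emph{chain} is a sequence of jumps at increasing times, each starting at the site where the previous one ended.

\begin{lem}\label{LemRough}
Let $N^2\le H\le r$ and $\|\eta(0)\|\le r$.
\begin{itemize}
\item[(i)] Outside an event of probability $r^Ce^{-\sqrt H}$, we have $\|\theta_x\eta(t)\|\le H/2+Cr^2e^{-ct}$ for all $|x|\le2r^4$ and $t\le r$. In particular, $\|\theta_x\eta(t)\|\le H$ if also $t\ge C_1\ln r$, for a constant $C_1$.
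\item[(ii)] Outside an event of probability $e^{-r^{1/3}}$, every chain in the time interval $[0,r]$ which meets $\{|x|\le r^4\}$ has diameter less than $r^{7/2}$. The jumps may be taken from up to four copies, each of initial norm at most $r$.
\item[(iii)] If $\sup_n|\eta_n(0)|\le N$, then $\PP(|\eta_n(t)|>H)\le e^{-\sqrt H}$ for all $n$ and $t$.
\end{itemize}
\end{lem}

Both lemmas are proved in Appendix A. Since $f(0)=0$, the infection reaches new sites only along chains.

\subsection{The epidemic on quiet cells}
The statements of this subsection are deterministic consequences of \eqref{Noise}. Let $U$ be $S_n$ or $I_n$. Let $\phi(t)$ be the total rate at which $U$ increases, and $q_U(t)U$ the total rate at which it decreases. Thus $q_U=q$ when $U=I_n$.

\begin{lem}\label{LemDuh}
Let $k\le t\le k+m^5$ with $k$ an integer, and suppose that the cells covering $\{|y-n|\le1\}\times[k,t]$ are quiet. If $U=S_n$, suppose also that $I_n\le C_0N$ on $[k,t]$. Then
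\[
|U(t)-\bar U(t)|\le\sqrt\eps\,\bar U(t)+C\eps^{-2},\qquad
\bar U(t)=e^{-\int_k^tq_U}U(k)+\int_k^te^{-\int_s^tq_U}\phi(s)\dd s .
\]
\end{lem}

Apply this at $n$, and then successively along a path of length $j=\|y-n\|_1$ from $n$ to $y$. In a quiet region we get, for $k\le s\le t\le k+1$,
\begin{equation}\label{Trans}
I_n(t)\ge cI_n(s)-C\eps^{-2},\qquad I_y(k+1)\ge\frac{c^{j+1}}{j!}I_n(k)-C\eps^{-2}.
\end{equation}
The errors do not accumulate, because each step multiplies the previous error by at most $d_2/q<1$.

\begin{lem}\label{LemS}
Let $t\ge R\ge2$ and $b\le C_0$. Suppose that the box $\{|y-n|\le R\}\times[t-R,t]$ is covered by quiet cells and that $I\le bN$ in it. Then
\[
S_n(t)/N\ge S^0-C(b+\sqrt\eps+e^{-cR}).
\]
If also $S\le C_0N$ in the box, then $S_n(t)/N\le S^0+C(\sqrt\eps+e^{-cR})$.
\end{lem}

\begin{lem}\label{LemPers}
There are $\delta\in(0,1)$ and integers $T_0,R_0$, independent of $N$, with the following property. Let $\sqrt N\le B\le\delta N$ and $I_n(k)\ge B$, and let $T\ge T_0$ be an integer. If the cells $(y,l)$ with $|y-n|\le T/T_0+R_0$ and $k\le l<k+T$ are quiet, then $I_y(k+T)\ge B$ for all $|y-n|\le T/T_0$.
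\end{lem}

These three lemmas are proved in Appendix B. The next one rests on the Lyapunov function and is proved in Appendix C.

\begin{lem}\label{LemEq}
Fix $\delta_0,\delta_1>0$ and let $N$ be large. Suppose that $k\ge m$, and that all cells within distance $m$ of $(n,k)$ are quiet and satisfy $I\ge\delta_0N$ and $S+I\le C_0N$. Then $|\eta_n(t)/N-E^*|\le\delta_1$ for $t\in[k,k+1]$.
\end{lem}

\subsection{Percolation estimates}
An \emph{animal} is a finite subset of $\Z^{D+1}$ which is connected when points at maximum distance $1$ are joined. Given a set $\mathcal B$, an animal $A$ is \emph{$\zeta$-heavy} if $|A\cap\mathcal B|\ge\zeta|A|$.

\begin{lem}\label{LemPerc}
\begin{itemize}
\item[(i)] If $\mathcal B$ is $p$-sparse and $p\le p(\zeta,D)$, then a given point lies in a $\zeta$-heavy animal of size at least $k\ge1$ with probability at most $10^{-k}$.
\item[(ii)] If each point of a path from $z$ to $z'$ lies in a $\zeta$-heavy animal, then some $\zeta/3$-heavy animal contains both $z$ and $z'$.
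\item[(iii)] In $\Z^2$, fix an integer $e\in[-3,2]$. If there is no infinite path from $z$ which avoids $\mathcal B$ and has steps $(e,1)$ or $(e+1,1)$, then $z$ lies in a $\frac1{20}$-heavy animal. The same holds with the steps reversed.
\end{itemize}
\end{lem}

\begin{proof}
(i) At most $C^k$ animals of size $k$ contain the point, and each is heavy with probability at most $2^kp^{\zeta k}$.

(ii) Choose one animal for each point of the path, and select a disjoint subfamily greedily in order of decreasing size. Each point of the path is within distance $|A|-1$ of some selected $A$. Hence there are distinct selected animals $A_1,\dots,A_k$ with ${\rm dist}(z,A_1)\le|A_1|$, ${\rm dist}(z',A_k)\le|A_k|$ and ${\rm dist}(A_i,A_{i+1})\le|A_i|+|A_{i+1}|$. Joining them adds at most $2\sum|A_i|$ points.

(iii) This is the contour argument of \cite{Dur}. Change coordinates so that the steps go north and east. Let $G$ be the finite set of points reached from $z$ by paths which avoid $\mathcal B$ except possibly at their last point. View $G$ as a union of unit squares. Its outer boundary has $2k$ edges, of which $k$ face north or east. These belong to at least $k/2$ squares of $G\cap\mathcal B$. The squares of $G$ along this boundary number at most $2k$ and form an animal containing $z$. In the original coordinates, adjacent squares are at distance at most $5$, so they lie in an animal of size at most $10k$.
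\end{proof}

\section{Existence and uniqueness of traveling waves}

Put $a=1/(10DT_0)$. When $D=1$, let
\[
\mathcal O_t=\Big((\hat\eta_n(t))_{|n|\le at},\ (X(t+s)-X(t))_{s\ge0}\Big).
\]
This records the population in a growing window around the front, together with the whole future motion of the front.

\begin{thm}\label{MainTh}
Let $D=1$. There is $N_0$ such that the following statements hold for every $N\ge N_0$.
\begin{itemize}
\item[(i)] There is exactly one traveling wave $\nu_N$. Under $\nu_N$, the law of $\theta_n\eta$ tends to $\nu_N^0$ as $n\to+\infty$, and to the endemic law $\nu_N^*$ of Theorem \ref{ThEnd} as $n\to-\infty$.
\item[(ii)] There is $\gamma_N>0$ such that, for every outbreak and all large $t$,
\[
\big\|\PP(\mathcal O_t\in\cdot\mid\text{\rm survival})-\PP_{\nu_N}(\mathcal O_t\in\cdot)\big\|_{\rm TV}\le e^{-t^{\gamma_N}}.
\]
\item[(iii)] There are $c_N>0$ and $\sigma_N>0$ such that, for the wave and for every outbreak conditioned on survival,
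\[
\frac{X(t)}t\to c_N\quad\text{almost surely},\qquad\frac{X(t)-c_Nt}{\sigma_N\sqrt t}\Rightarrow\mathcal N(0,1).
\]
\end{itemize}
\end{thm}

\begin{thm}\label{ThEnd}
Let $D\ge1$ and let $N$ be large. There is a translation invariant stationary law $\nu_N^*$ on $\Omega$ with $\nu_N^*(I\equiv0)=0$. Every stationary law on $\Omega$ is a mixture of $\nu_N^0$ and $\nu_N^*$. Every outbreak has a positive survival probability $p$, and its law tends to $(1-p)\nu_N^0+p\nu_N^*$. Under $\nu_N^*$, we have $\eta_0/N\to E^*$ in probability as $N\to\infty$.
\end{thm}

We prove the two theorems together, in seven steps.

\medskip
\textbf{Step 1.} Blocks and seeds.

Let $\rho=\lceil m^2\rceil$ and $\tau=10T_0\rho$, so that $a=\rho/(D\tau)$. The \emph{block} $(i,j)\in\Z^D\times\Z$ is the set $(i\rho+[0,\rho)^D)\times[j\tau,(j+1)\tau]$. It is \emph{occupied} if $I_{i\rho}(j\tau)\ge\delta N$. It is \emph{open} if all cells $(n,k)$ with $|n-i\rho|\le11\rho$ and $j\tau\le k<(j+1)\tau$ are quiet, and \emph{closed} otherwise. Blocks with $j<0$ are open. By Lemma \ref{LemPers},
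\begin{equation}\label{Spread}
(i,j)\text{ occupied and open},\ |i'-i|\le10\quad\Longrightarrow\quad(i',j+1)\text{ occupied}.
\end{equation}
By Lemma \ref{LemNoise}, the closed blocks are $p_N$-sparse. Here and below, $p_N$ denotes a number which tends to $0$ as $N\to\infty$.

An occupied block $(i,j)$ is a \emph{seed} if it lies in no animal which is $\frac1{20}$-heavy for the closed blocks of rows $j,j+1,\dots$. By Lemma \ref{LemPerc}(i), given $\mathcal F_{j\tau}$, an occupied block is a seed with probability at least $9/10$. The probability that it is not a seed, but that no heavy animal has shown this by time $j\tau+t$, is at most $10^{1-t/\tau}$.

\begin{lem}\label{LemSeed}
Let $(i_0,j_0)$ be a seed. Then the infection survives. If $j>j_0$ and $\|i-i_0\|_1\le2(j-j_0)$, then $(i,j)$ is occupied or lies in an animal which is $\frac1{20}$-heavy for the closed blocks. If $D=1$, then $X(t)\ge i_0\rho+2\rho\lfloor t/\tau-j_0\rfloor$ for $t\ge j_0\tau$.
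\end{lem}

\begin{proof}
Restrict attention to a doubly infinite self-avoiding lattice path which joins $i_0$ to $i$ in $\|i-i_0\|_1$ steps. This reduces the second claim to $D=1$ and $i_0=0$.

By Lemma \ref{LemPerc}(iii), two infinite open paths $(u_l^\pm,l)$ leave the seed, with spatial steps in $\pm\{2,3\}$. By \eqref{Spread}, all their blocks are occupied. With Lemma \ref{LemPers} and \eqref{Trans} at intermediate times, this gives the first and last claims.

If $(i,j)$ lies in no heavy animal, there is an open path $(w_l,l)_{l\le j}$ ending at it, with spatial steps in $\{0,1\}$. We have $u_j^-\le w_j\le u_j^+$ and $u_{j_0}^-=u_{j_0}^+$. So for some $j_0\le l<j$, the point $w_l$ is within distance $4$ of $u_l^+$ or $u_l^-$. By \eqref{Spread}, the path $w$ is occupied from row $l+1$ on.
\end{proof}

\textbf{Step 2.} An exact coupling near the endemic equilibrium.

Call the intervals $[j\tau-N^{-1/2},j\tau)$, $j\ge1$, \emph{windows}. We say that two copies $\eta,\eta'$ are \emph{coupled} if they use the same Poisson measures, with one exception. During the windows, $\eta'$ uses independent measures for births at sites where $S_n\ne S_n'$, and for removals at sites where $I_n\ne I_n'$.

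A site where coupled copies agree can begin to disagree only through a jump from a neighbor where they disagree. Every disagreement can therefore be traced backwards along a chain, on which the copies disagree throughout.

Given $K_0$ and $\delta_1$, associate with a block $z=(i,j)$, $j\ge1$, the box
\[
\mathcal Q(z)=\{|n-i\rho|\le K_0\rho\}\times[(j-1)\tau,(j+1)\tau].
\]
Call $z$ a \emph{defect} if $\eta/N$ and $\eta'/N$ stay within $\delta_1$ of $E^*$ on $\mathcal Q(z)$, and yet the copies disagree somewhere in $z$.

\begin{lem}\label{LemDefect}
There are $K_0$ and $\delta_1$, independent of $N$, such that the defects of two coupled copies are $p_N$-sparse, whatever the initial states.
\end{lem}

The proof is in Appendix D. For the rest of this section, $N$ is large and fixed, and $c,C$ may depend on it.

\medskip
\textbf{Step 3.} Agreement in the invaded region.

\begin{lem}\label{LemWake}
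Let $\|\eta(0)\|,\|\eta'(0)\|\le t$ and $u\le t/2$. Suppose that the copies are coupled from time $t-u$ on. The probability that each has a seed in $\{|n|\le\sqrt t\}\times[0,\sqrt t]$, and that they disagree somewhere in $\{|n|\le at\}\times[t-1,t]$, is at most $Ct^De^{-cu}$.
\end{lem}

\begin{proof}
We may assume that $u$ is large. Call a block \emph{bad} if it is closed for one of the copies, or contains an irregular cell of one of them, or is a defect with $(j-1)\tau\ge t-u$. The bad blocks are $p_N$-sparse.

Trace the disagreement backwards from its block $z_0$ until it has moved by $\lfloor u/(10D\tau)\rfloor$ blocks. Let $z=(i,j)$ be a block on this path, and put $K_1=K_0+3$. Suppose that no block within distance $20K_1$ of $z$ is bad, and that $(i,j-K_1)$ is occupied in both copies. By Lemmas \ref{LemPop} and \ref{LemPers} and by \eqref{Trans}, Lemma \ref{LemEq} then applies to both copies throughout $\mathcal Q(z)$, with $\delta_0$ independent of $N$. So $z$ is a defect, which is a contradiction.

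Thus either $z$ is near a bad block, or $(i,j-K_1)$ is unoccupied in one copy. In the second case Lemma \ref{LemSeed} applies, because
\[
\|i-i_0\|_1\le1.1\,t/\tau\le2(j-K_1-j_0).
\]
In both cases $z$ lies in an animal which is $\zeta$-heavy for the bad blocks, with $\zeta$ depending only on $K_1$. By Lemma \ref{LemPerc}(ii), $z_0$ lies in a $\zeta/3$-heavy animal of size at least $u/(10D\tau)$. Apply Lemma \ref{LemPerc}(i) and sum over $z_0$.
\end{proof}

\textbf{Step 4.} Coupling of two fronts.

A state is \emph{$K$-standard} if it has $N$ infectives at the origin, no other individuals in $\{|n|\le K\}$, and norm at most $K^{1/10}$.

\begin{lem}\label{LemForce}
Let $M\ge1$ and $K\ge K(M)$. Suppose that $\|\eta(0)\|\le M$ and that there is an infective in $\{|n|\le M\}$. With probability at least $c(M,K)>0$, the state $\eta(\tau)$ is $K$-standard and nobody has entered or left $\{|n|\le K\}$.
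\end{lem}

\begin{proof}
Suppress jumps across the boundary of the cube. The inside and the outside become independent. By Lemma \ref{LemRough}(i), for large $K$ the outside has norm at most $K^{1/10}$ throughout $[0,\tau]$ with probability at least $1/2$.

The inside has finitely many possible initial states. From each of them, a finite sequence of transitions leads to the required state. One infective walks to the origin, all other individuals disappear, and $N-1$ susceptibles are born and infected there.

On these events the suppressed rates are bounded in terms of $M$ and $K$. So with conditional probability bounded below, no suppressed channel would have fired, and then the modified process equals the true one.
\end{proof}

\begin{lem}\label{LemShield}
Let $D=1$ and let $K$ be large. Let two coupled copies start from $K$-standard states with $X(0)=X'(0)=0$. There is a stopping time $T^\dagger$ such that
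\[
\PP(T^\dagger=\infty)\ge\tfrac12,\qquad\PP(t<T^\dagger<\infty)\le Ce^{-t^c}.
\]
On $\{T^\dagger=\infty\}$, the block $(0,0)$ is a seed of both copies, and for all $t$ we have $X(t)=X'(t)$ and $\hat\eta_n(t)=\hat\eta_n'(t)$ for $|n|\le2at-2\rho$.
\end{lem}

\begin{proof}
Put $r_k=K^{1/10}+k$ and $g_k=\lfloor r_k^4/4\rfloor$. Let $T^\dagger$ be the first integer $k\ge1$ for which one of the following events occurs.
\begin{itemize}
\item[(a)] By time $k$, a heavy animal has shown that $(0,0)$ is not a seed of one of the copies.
\item[(b)] By time $k$, an infective has passed $g_k/2$.
\item[(c)] During $[k-1,k]$, the copies disagree at $0$ or in $[g_k,g_{k+1}]$.
\end{itemize}
If $T^\dagger=\infty$, induction on $k$ shows that the copies agree on $[0,g_k]\times[k-1,k]$. Lemma \ref{LemSeed} and the absence of (b) then give the stated conclusions.

Event (a) has total probability at most $1/5$, and an exponential tail by Step 1. Event (b) has probability at most $e^{-r_k^{1/3}}$ by Lemma \ref{LemRough}(ii). For $k\le r_0$, event (c) requires a chain coming from outside $[-K,K]$, which has probability at most $e^{-r_0^{1/3}}$.

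Let $k>r_0$. If $(0,0)$ is a seed of both copies, Lemma \ref{LemWake} bounds the probability of a disagreement at $0$ by $Cke^{-ck}$. It remains to treat $[g_k,g_{k+1}]$. For a small fixed $\kappa>0$, let
\[
U=\sum_{n>g_k/2}e^{-\kappa\,{\rm dist}(n,[g_k,g_{k+1}])}|S_n-S_n'| .
\]
Stop when (b) occurs or when the population at $\lfloor g_k/2\rfloor$ exceeds $r_k^3$. By Lemma \ref{LemRough}, this happens before time $k$ with probability at most $2e^{-r_k^{1/3}}$. Until then there is no infection to the right of $g_k/2$. Independent births move a nonzero integer $S_n-S_n'$ symmetrically by $\pm1$, so they add no drift to $U$. Hence the drift of $U$ is at most $-\mu_1U/2+e^{-k}$, and $e^{ct}U(t)+k-t$ is a supermartingale on $[0,k]$. Since $U(0)\le k^C$, the probability that $U\ge1$ at some time in $[k-1,k]$, before stopping, is at most $k^Ce^{-ck}$.

Apart from (a), the sum of all these bounds tends to $0$ as $K\to\infty$. Their tails give the second estimate.
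\end{proof}

Say that a copy is \emph{lost by time $r$} if, at some multiple of $\tau$ in $[0,r]$, it has no infective in $\{|n|\le r^4/2\}$.

\begin{lem}\label{LemFront}
Let $r$ be large and $\|\eta(0)\|,\|\eta'(0)\|\le r$.
\begin{itemize}
\item[(i)] Outside an event of probability $e^{-r^c}$, the copy $\eta$ is lost by time $r$ or has a seed.
\item[(ii)] Let $D=1$ and $|X(0)|,|X'(0)|\le r$. The copies can be run together so that, outside an event of probability $e^{-r^c}$, either one of them is lost by time $r$, or the following holds. Both have seeds, $X(t)-X'(t)$ is constant for $t\ge r$, and $\hat\eta_n(t)=\hat\eta_n'(t)$ whenever $|n|\le2a(t-r)-2\rho$.
\end{itemize}
\end{lem}

\begin{proof}
We first show that a large norm can be reduced at polynomial cost. Suppose that the origin is infected and the norm is at most $M$. Let $T$ be the first multiple of $\tau$ after $C_1\ln M$. The origin stays infected during $[0,T]$ with probability at least $e^{-qT}\ge cM^{-C}$. For $M$ above some $M_0$, this is much larger than the exceptional probabilities of Lemma \ref{LemRough} with $r=M$ and $H=\sqrt M$. So with probability at least $cM^{-C}$, the origin is still infected at time $T$ and the norm is at most $\sqrt M$. If $D=1$ and the front started at the origin, then on this event it lies in $[0,M^4]$, and the norm seen from the new front is also at most $\sqrt M$.

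Starting from norm at most $H$, repeat this step until the bound is below $M_0$. In case (ii), recenter at the front each time. Then apply Lemma \ref{LemForce} at the nearest point of $\rho\Z^D$, with a fixed large $K$. After a deterministic time at most $C\ln H$, and with probability at least $cH^{-C}$, the state is a translate of a $K$-standard state. In case (ii) its front is at the center.

An \emph{attempt} in case (ii) runs the copies independently through this procedure. If both become standard, we translate them to a common origin and couple them until $T^\dagger$. In case (i), once the state is standard, the attempt continues until a heavy animal shows that the central block is not a seed. Each new attempt starts at the next multiple of $\tau$.

Take $H=r^\gamma$ with $\gamma>0$ small, and begin after time $C_1\ln r$. By Lemma \ref{LemRough}, outside an event of probability $e^{-r^c}$, each attempt begun before time $r$ has the required initial norms, unless a copy is lost. Given the past, such an attempt lasts forever with probability at least $cH^{-C}\ge r^{-1/4}$. It has a finite duration greater than $\sqrt r$ with probability at most $e^{-r^c}$. Hence, outside an event of probability $e^{-r^c}$ and unless a copy is lost, one of the first $\sqrt r/2$ attempts reaches its last stage before time $r$ and lasts forever.
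\end{proof}

By Lemma \ref{LemRough}(ii), an outbreak which is lost by time $r$ is extinct by time $r$, up to an event of probability $e^{-r^{1/3}}$. So a surviving outbreak almost surely has a seed.

We shall also use the following \emph{recurrence criterion}. Suppose that for some $M$, at infinitely many multiples of $\tau$, there is an infected site $x$ with $\|\theta_x\eta\|\le M$. Then almost surely there is a seed. Indeed, by Lemma \ref{LemForce} and Step 1, the conditional probability of a seed is bounded below at each such time, and L\'evy's zero-one law applies.

\medskip
\textbf{Step 5.} The endemic law.

Start with $N$ infectives at every site and no susceptibles. By Lemma \ref{LemRough}(iii), the norms $\|\eta(t)\|$ are tight. Any limit point of the time-averaged laws is therefore stationary and translation invariant.

Let $j\ge3$. With probability $1-o(1)$ as $N\to\infty$, uniformly in $j$, an open path joins $(0,j-3)$ to row $0$ and all cells in nearby blocks are regular. As in Lemma \ref{LemWake}, $\eta_0/N$ is then as close to $E^*$ as we like during the block $(0,j)$. So the limit law gives mass $1-o(1)$ to $\{I\not\equiv0\}$. Since $\{I\equiv0\}$ is absorbing, conditioning a stationary law on this set or on its complement preserves stationarity. Let $\nu_N^*$ be the limit law conditioned on $\{I\not\equiv0\}$. It has the concentration property in Theorem \ref{ThEnd}.

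Without infectives, individuals move and die independently, and the law tends to $\nu_N^0$. Under any stationary law with $I\not\equiv0$ there is almost surely a seed, by Poincar\'e recurrence and the criterion above. Run such a process, or an outbreak, independently of a copy started from $\nu_N^*$ until time $t/2$, and couple them afterwards. On survival, Lemma \ref{LemWake} shows that they agree near the origin at time $t$ with probability tending to one. This gives the classification of stationary laws and the convergence of outbreaks. Survival has positive probability by Lemma \ref{LemForce} and Step 1. Theorem \ref{ThEnd} is proved.

\medskip
\textbf{Step 6.} Construction, uniqueness and attraction of the wave.

Now let $D=1$. The \emph{step state} has $N$ infectives at each site $n\le0$ and no other individuals. From this state,
\begin{equation}\label{Retreat}
\PP\big(\inf_tX(t)<-u\big)\le Ce^{-cu}.
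\end{equation}
Indeed, on this event no block $(i,0)$ with $-u/\rho\le i\le0$ starts an infinite open path with spatial steps in $\{2,3\}$. Apply parts (iii), (ii) and (i) of Lemma \ref{LemPerc}.

Apply Lemma \ref{LemFront}(ii), with $r=\sqrt t$, to the step state and to the state it reaches at a time $s\in[0,1]$. Use \eqref{Retreat}, and sum over consecutive unit time intervals. For large $t$ and all $t'\ge t$, this gives
\begin{equation}\label{Cauchy}
\big\|\PP(\mathcal O_t\in\cdot)-\PP(\mathcal O_{t'}\in\cdot)\big\|_{\rm TV}\le e^{-t^c},
\end{equation}
where the first component of $\mathcal O_{t'}$ is restricted to $|n|\le at$. So the law of $\hat\eta(t)$ has a limit $\nu_N$.

We claim that for large $u$, uniformly in $t$,
\begin{equation}\label{Tails}
\PP(\|\hat\eta(t)\|>u)\le e^{-u^c},\qquad\PP\big(\inf_{s\ge0}X(t+s)-X(t)<-u\big)\le e^{-u^c}.
\end{equation}
To bound $\PP(|\hat\eta_n(t)|>u)$ for $|n|\le u^4$, we may assume $t\le u^5$ by \eqref{Cauchy}. Then $|X(t)|\le u^{20}$ outside an event of probability $e^{-u^c}$, and Lemma \ref{LemRough}(iii) with a union bound gives $e^{-u^c}$. Replace $u$ by $u(1+|n|)^{1/4}$ and sum over $n$ to get the first estimate. For the second we may assume $t\le u^{1/5}$. Then $X(t)\le u/2$ outside an event of probability $e^{-u^c}$, and \eqref{Retreat} applies.

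By Lemma \ref{LemRough}(ii) and continuity in the initial state, both bounds pass to the process started from $\nu_N$. They also allow us to let $t\to\infty$ in the Markov identity
\[
\EE F(\hat\eta(t+s))=\EE\big[\EE_{\hat\eta(t)}F(\hat\eta(s))\big]
\]
for bounded local $F$. Thus $\nu_N$ is a traveling wave.

Under any other wave there is almost surely a seed, by the recurrence criterion. Hence $X(t)\to\infty$, and the probability of being lost by time $r$ tends to $0$. By Lemma \ref{LemFront}(ii), this wave has the same finite-dimensional marginals as $\nu_N$. This proves uniqueness.

Next apply Lemma \ref{LemFront}(ii), with $r=\sqrt t$, to the wave at time $s$ and to an independent sample of $\nu_N$. With \eqref{Tails}, this gives
\begin{equation}\label{Mix}
\EE_{\nu_N}\big\|\PP_{\nu_N}(\mathcal O_t\in\cdot\mid\mathcal F_s)-\PP_{\nu_N}(\mathcal O_t\in\cdot)\big\|_{\rm TV}\le e^{-t^c},\qquad 0\le s\le\sqrt t .
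\end{equation}
Finally, apply the same lemma to an outbreak and the wave. Up to events of probability $e^{-t^c}$, the outbreak survives exactly when it is alive at time $\sqrt t$, and then the two copies have the same $\mathcal O_t$. Being alive at time $\sqrt t$ is an event of $\mathcal F_{\sqrt t}$, so \eqref{Mix} proves Theorem \ref{MainTh}(ii).

\medskip
\textbf{Step 7.} Limit theorems and the two ends of the wave.

Under $\nu_N$, the variable $\sup_{s\le1}|X(s)|$ has all moments, by \eqref{Tails} and Lemma \ref{LemRough}(ii). The stationary chain $\hat\eta(k)$ is ergodic by \eqref{Mix}. So $X(t)/t\to c_N:=\EE_{\nu_N}X(1)$ almost surely, and $c_N\ge2a$ by Lemma \ref{LemSeed}.

By \eqref{Mix} and the moment bound, the series
\[
h(\eta)=\sum_{k\ge0}\big(\EE_\eta[X(k+1)-X(k)]-c_N\big)
\]
converges in $L^2(\nu_N)$. Then $\mathcal M_k=X(k)-c_Nk+h(\hat\eta(k))-h(\hat\eta(0))$ is a martingale with stationary, ergodic, square integrable increments. For such a martingale, $\mathcal M_k/\sqrt k$ tends in law to a centered normal variable of variance $\sigma_N^2=\EE\mathcal M_1^2$ \cite{Bil}. This gives the central limit theorem for the wave. Both limit theorems pass to outbreaks by part (ii), and to the step state by Lemma \ref{LemFront}(ii) and \eqref{Retreat}.

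Suppose that $\sigma_N=0$, so that $\mathcal M_k\equiv0$. Start two copies from the same sample of $\nu_N$, and run them independently until time $\tau$. By Lemma \ref{LemForce}, with positive probability they become standard with fronts at $0$ and $\rho$ respectively. In that case, couple them after translation. By Lemma \ref{LemShield}, with positive probability $X'(k)-X(k)=\rho$ for all large $k$, while $\hat\eta(k)$ and $\hat\eta'(k)$ agree on growing windows. On this event $h(\hat\eta(k))-h(\hat\eta'(k))=\rho$. This is impossible, since both states have law $\nu_N$ and local functions approximate $h$ in $L^2(\nu_N)$. Part (iii) is proved.

It remains to identify the two ends of the wave. Let $F$ be bounded and local, and let $n\to\infty$.

\emph{Ahead of the front.} Let $u=n^{1/10}$. By stationarity, $\nu_N(F\circ\theta_n)=\EE F(\theta_{X(u)+n}\eta(u))$. Suppress jumps across the edge at $\lfloor n/2\rfloor$. By Lemma \ref{LemRough}(ii) with $r=(2n)^{1/4}$, with probability $1-o(1)$ this changes neither $X(u)=o(n)$ nor $\eta(u)$ on $[3n/4,5n/4]$. The right half is now independent of the front and has no infectives. With probability $1-o(1)$, none of its original inhabitants is alive in $[3n/4,5n/4]$ at time $u$. Those born later form a product Poisson field of mean $NS^0(1-e^{-\mu_1u})$. Thus $\nu_N(F\circ\theta_n)\to\nu_N^0(F)$.

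\emph{Behind the front.} Let $t=n/c_N$ and $u=t^{1/10}$. Then $\nu_N(F\circ\theta_{-n})=\EE F(\theta_{X(t)-n}\eta(t))$, and $|X(t)-n|\le at/4$ with probability $1-o(1)$. Run an independent copy from $\nu_N^*$, and couple it with the wave from time $t-u$ on. Apply Lemma \ref{LemWake} and average over that copy. With $F_u(\eta)=\EE_\eta F(\eta(u))$, we get
\begin{equation}\label{Behind}
\EE\max_{|x|\le at/2}\big|F_u(\theta_x\eta(t-u))-\nu_N^*(F)\big|\to0 .
\end{equation}
Now suppress jumps across the edge at $\lfloor3at/2\rfloor$ during $[t-u,t]$. By Lemma \ref{LemRough}(i), the norm seen from this edge at time $t-u$ is at most $u$ with probability $1-o(1)$. By Lemma \ref{LemRough}(ii), with probability $1-o(1)$ the suppression changes neither $X(t)\ge7at/4$ nor $\eta(t)$ on $[-at,at]$. Given $\eta(t-u)$, these two objects are therefore independent, up to a mean error $o(1)$ in total variation. With \eqref{Behind}, this gives $\nu_N(F\circ\theta_{-n})\to\nu_N^*(F)$. The proof of Theorem \ref{MainTh} is complete.

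\section{The wave speed and nonexistence of fast waves}

In this section $D=1$, and constants are again independent of $N$. As in \cite{ZWL}, let
\[
\Delta(\lambda,v)=2d_2(\cosh\lambda-1)-v\lambda+\beta S^0f'(0)-\mu_2 .
\]
The minimal speed $c^*>0$ of \eqref{Model} and the exponent $\lambda^*>0$ are determined by $\Delta(\lambda^*,c^*)=\partial_\lambda\Delta(\lambda^*,c^*)=0$. In particular, $c^*=2d_2\sinh\lambda^*$. Put $A^*=d_2\cosh\lambda^*/\lambda^*$.

Fix $A>0$ and $\vartheta\in(0,1/4)$. For a length $L$ of order $m$, let $\omega=\pi/L$ and $v=c^*-A\omega^2$. Given $\tilde d=d_2+o(m^{-2})$ and $\tilde b=\beta S^0f'(0)+o(m^{-2})$, define $\lambda$ and $\gamma$ by
\[
2\tilde d\sinh\lambda\sin\omega=v\omega,\qquad\gamma=2\tilde d\cosh\lambda\cos\omega+\tilde b-q-v\lambda .
\]
Taylor expansion gives
\begin{equation}\label{Gamma}
\lambda=\lambda^*+O(\omega^2),\qquad\gamma=\lambda^*(A-A^*+o(1))\omega^2 .
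\end{equation}
Write $\mathcal K\psi(\xi)=\tilde d\psi(\xi+1)+\tilde d\psi(\xi-1)+\tilde b\psi(\xi)$. The function $\psi(\xi)=e^{\lambda\xi}\sin\omega\xi$ solves $\mathcal K\psi=v\psi'+(q+\gamma)\psi$. Let $\chi=\psi\mathbf 1_{(0,L)}$. Since $\chi\ge0$, and $\chi\ge\psi$ on $(-1,L+1)$, we have $\mathcal K\chi\ge v\chi'+(q+\gamma)\chi$ almost everywhere. Integration yields
\begin{equation}\label{Adj}
\int_0^{(L+1)/v}e^{-(q+\gamma)u}\,\mathcal K\chi(\xi-vu)\dd u\ge\chi(\xi),\qquad0<\xi<L .
\end{equation}

\begin{lem}\label{LemLow}
Let $A>A^*$, $L=(1-2\vartheta)m/\lambda^*$ and $B=N^{1-\vartheta}$. Suppose that $I_0(0)\ge B$ and that all cells within distance $m^5$ of $(0,0)$ are quiet. Then $I_y(k)\ge B$ for some integers $k,y$ with $0\le k\le m^4+1$ and $vk+1\le y\le Cm^4$.
\end{lem}

\begin{proof}
Suppose not. By \eqref{Trans}, $I_y(t)\le CB$ whenever $t\le m^4$ and $v+1\le y-vt\le2L$. Let $R=\lceil\sqrt m\rceil$, and consider the strip
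\[
0<n-vt-2R<L,\qquad R\le t\le m^4 .
\]
By Lemma \ref{LemS} and (A3), the infection rate in the strip is at least $(\beta S^0f'(0)-o(m^{-2}))I_n$. Let $\tilde I$ equal $I$ in the strip and $0$ outside it. Absorbing the factor $1-\sqrt\eps$ into $\tilde d$ and $\tilde b$, Lemma \ref{LemDuh} gives, in the strip,
\[
I_n(t)\ge\tfrac12e^{-q(t-R)}I_n(R)+\int_R^te^{-q(t-s)}\big(\tilde d\tilde I_{n+1}+\tilde d\tilde I_{n-1}+\tilde b\tilde I_n\big)(s)\dd s-C\eps^{-2}.
\]
Multiply by $e^{-\gamma t}\chi(n-vt-2R)$, sum over $n$, and integrate over $[R,m^4]$. The left side becomes $\int_R^{m^4}G$, where $G(t)=e^{-\gamma t}\sum_nI_n(t)\chi(n-vt-2R)$.

By \eqref{Adj}, the middle term contributes at least $\int_R^{m^4-(L+1)/v}G$. The first term contributes at least $N^{1-\vartheta-o(1)}$. To see this, keep only $t\in[R,R+1]$ and the site with $n-vR-2R\in[v+1,v+2)$, and use \eqref{Trans} with $j=O(\sqrt m)$. The last term costs at most $N^{1-2\vartheta+o(1)}$. Hence
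\[
\int_{m^4-(L+1)/v}^{m^4}G(t)\dd t\ge1 .
\]
But $\gamma\ge cm^{-2}$ by \eqref{Gamma}, so $G\le N^3e^{-cm^2}$ on this interval. This is a contradiction.
\end{proof}

\begin{lem}\label{LemUp}
Let $A<A^*$, $L=(1+\vartheta)m/\lambda^*$ and $T=\lceil m^4\rceil$. Suppose that $X(0)\le0$. Let $\mathcal G$ be the event that $|\eta_n|\le C_0N$ and $S_n\le NS^0(1+m^{-3})$ on $\{|n|\le2T^2\}\times[0,T]$. Then
\[
\PP\big(\mathcal G,\ \max_{t\le T}X(t)>vT+L\big)\le N^{-\vartheta/2},\qquad
\PP\big(\mathcal G,\ \max_{t\le T}X(t)\ge T^2\big)\le e^{-T}.
\]
\end{lem}

\begin{proof}
Take $\tilde d=d_2$ and $\tilde b=\beta S^0f'(0)(1+m^{-3})$, so that $\gamma<0$. Let $Z(t)=\sum_nI_n(t)\chi(n-vt)$; then $Z(0)=0$. Stop when a bound in $\mathcal G$ fails or when an infective has $\xi=n-vt\ge L-2$.

Before stopping, an infective with $\xi\ge1$ contributes at most $\gamma\chi(\xi)\le0$ to the drift of $Z$. One with $|\xi|<1$ contributes at most $C$, and the others contribute nothing. So the stopped process has mean at most $CNT$. When an infective reaches $\xi\in[L-2,L-1)$, we have $Z\ge N^{1+\vartheta-o(1)}$. Markov's inequality gives the first bound.

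For the second, let $Z'=\sum_{n>0}e^nI_n$. Its drift is at most $CZ'+CN$ until a bound in $\mathcal G$ fails or the infection reaches $T^2$. So the probability is at most $CNe^{CT-T^2}$.
\end{proof}

\begin{thm}\label{ThSpeed}
As $N\to\infty$,
\[
c_N=c^*-\frac{\pi^2d_2\lambda^*\cosh\lambda^*+o(1)}{(\ln N)^2}.
\]
In particular, for large $N$ there is no traveling wave of speed $c\ge c^*$.
\end{thm}

\begin{proof}
Start from the step state, for which $X(t)/t\to c_N$ almost surely.

\emph{Lower bound.} Use the parameters of Lemma \ref{LemLow}, and put $\ell=\lceil m^8\rceil$ and $T_*=\lceil\ell/v+m^5\rceil$. Suppose that $I_0(0)\ge B$ and that all cells within distance $m^9$ are quiet. Repeated use of the lemma gives $I_y(k)\ge B$ for some $y\in[\ell,\ell+Cm^4]$ and $k\le y/v$. Lemma \ref{LemPers} then gives $I_\ell(T_*)\ge B$ and $I_{\ell+1}(T_*)\ge B$.

Let $\mathcal B$ be the set of $(i,j)$ for which some cell within distance $m^9$ of $(j\ell+i,jT_*)$ is not quiet. This set is $p_N$-sparse. By Lemma \ref{LemPerc}, with positive probability an infinite path from $(0,0)$ with steps $(0,1)$ or $(1,1)$ avoids it. Hence
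\begin{equation}\label{Low}
c_N\ge\frac{\ell}{T_*}=c^*-\frac{A\pi^2\lambda^{*2}}{(1-2\vartheta)^2m^2}-O(m^{-3}),\qquad A>A^*.
\end{equation}

\emph{Upper bound.} Use the parameters of Lemma \ref{LemUp}, and let $Y(t)=\max_{s\le t}X(s)$. We must control the rare times when the population near the front is very large. Divide time into epochs $[t_j,t_{j+1}]$, and put $M_j=\|\theta_{Y(t_j)}\eta(t_j)\|$. The epoch lasts $N^{20}T$ if $M_j\le N^4$, and $\lceil C_1\ln M_j\rceil$ otherwise. Let $W_j=Y(t_{j+1})-Y(t_j)$. The following estimates are conditional on $\mathcal F_{t_j}$.

For every $r\ge\max(M_j,t_{j+1}-t_j)$, Lemma \ref{LemRough} gives
\[
\PP(W_j>r^4\text{ or }M_{j+1}>r^3)\le2e^{-r^{1/3}}.
\]
So each moment of $W_j$ and of $M_{j+1}$ is bounded by a power of $\max(N,M_j)$. By the Cauchy--Schwarz inequality, events whose probability decays faster than every such power contribute $o(1)$ to the expectations below. We call these events negligible.

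If $M_j>N^4$, apply Lemma \ref{LemRough} with $r=M_j$ and $H=\sqrt{M_j}$. It gives $\EE W_j\le2M_j^4$ and $\EE M_{j+1}^4\le2M_j^2$.

If $M_j\le N^4$, the same lemma with $r=N^{20}T$ and $H=N^4$ gives $\EE M_{j+1}^4\le2N^{16}$. Split the epoch into periods of length $T$, counting cells from time $t_j$. Outside a negligible event, $Y$ advances by at most $N^{16}$ in the first period, and all cells within distance $N^{21}$ of $(Y(t_j),t_j)$ are regular. By Lemmas \ref{LemPop} and \ref{LemS}, the event $\mathcal G$, centered at the current value of $Y$, then holds in every later period, as long as the total advance is below $N^{21}/2$. The second bound of Lemma \ref{LemUp} guarantees this outside a negligible event. The first bound now gives
\[
\EE W_j\le N^{16}+N^{20}(vT+L+T^2N^{-\vartheta/2})+1 .
\]

It follows that $Y(t_j)-v't_j+4M_j^4$ is a supermartingale for some $v'=v+O(m^{-3})$. Also $\sup_j\EE M_j^4<\infty$, so $t_j/j$ is bounded in $L^2$. If $c_N>v'$, then $\liminf_j(Y(t_j)-v't_j)/j\ge c_N-v'>0$ almost surely. By Fatou's lemma, this contradicts the upper bound on $\EE[Y(t_j)-v't_j]$. Therefore
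\begin{equation}\label{Up}
c_N\le c^*-\frac{A\pi^2\lambda^{*2}}{(1+\vartheta)^2m^2}+O(m^{-3}),\qquad A<A^*.
\end{equation}
In \eqref{Low} and \eqref{Up}, let $N\to\infty$, and then let $A\to A^*$ and $\vartheta\to0$. The last claim follows from the uniqueness of the wave.
\end{proof}

\section{Application and discussion}

\begin{ex}
For the saturated incidence $f(I)=I/(1+bI)$ with $b>0$, infections at site $n$ occur at rate $\beta S_nI_n/(N+bI_n)$.
\end{ex}

\begin{ex}
For mass action, $f(I)=I$, they occur at rate $\beta S_nI_n/N$. This is the case $b=0$, and it is the individual-based form of the model in \cite{CGH}.
\end{ex}

Assumption \ref{Assum} holds in both cases.

\begin{cor}
Let $D=1$, $b\ge0$ and $\beta\Lambda>\mu_1\mu_2$, and let $d_1,d_2>0$ be arbitrary. For large $N$ there is a unique traveling wave, and it attracts all surviving outbreaks. Its speed is given by Theorem \ref{ThSpeed}. It leaves behind the law $\nu_N^*$, under which
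\[
\frac{(S_n,I_n)}N\to\left(\frac{b\Lambda+\mu_2}{\beta+b\mu_1},\ \frac{\beta\Lambda-\mu_1\mu_2}{\mu_2(\beta+b\mu_1)}\right)
\]
in probability as $N\to\infty$.
\end{cor}

Thus the conclusion of \cite{ZWL}, that waves end at the endemic state, remains true for large finite populations. The continuum of wave speeds does not persist. Only one speed remains, and it approaches $c^*$ from below at a logarithmic rate. The leading correction depends only on $d_2$ and on the initial growth rate $\mu_2(\Re_0-1)$. It is unaffected by saturation and by the mobility of susceptibles.

Several questions are not settled here. The threshold $N_0$ is not explicit, and it depends on all the parameters. For $D\ge2$ we determine the endemic state, but we do not prove that the invaded region has a limiting shape. We also do not show that the macroscopic part of $\nu_N$ approaches a wave of \eqref{Model} as $N\to\infty$.

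\section*{Appendix A: Proofs of Lemmas \ref{LemPop} and \ref{LemRough}}

We first consider any solution which grows at most polynomially in space, locally uniformly in time. The construction comes afterwards.

\begin{proof}[Proof of Lemma \ref{LemPop}]
Let $\mu=\min(\mu_1,\mu_2)$, $w_y=e^{-\kappa|y-n|}$ and $W=\sum_yw_y|\eta_y|$. Infections do not change $W$, and a jump from $y$ changes it by at most $2\kappa w_y$. Fix $\kappa$ small, and put
\[
\bar W=\int_k^{k+1}W,\qquad E_k=CN+\frac C\eps\sum_yw_y\Xi_{y,k}.
\]
For $k\le s\le t\le k+1$, inequality \eqref{Noise} gives
\[
W(t)-W(s)\le-\frac\mu2\int_s^tW+C\eps\bar W+E_k .
\]
Taking $(s,t)=(k,k+1)$ gives $W(k+1)+\mu\bar W/4\le W(k)+E_k$. Taking $t=k+1$ and averaging over $s$ gives $W(k+1)\le2\bar W+E_k$. Hence
\[
(1+\mu/8)W(k+1)\le W(k)+CE_k,\qquad\sup_{[k,k+1]}W\le C(W(k)+E_k).
\]
Iterate, and use $W(0)\le C\|\eta(0)\|(1+|n|)^{1/4}$, or $W(0)\le CN$ for bounded data. On a regular cell the noise term is at most $C\eps^{-2}\le N$.
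\end{proof}

\begin{proof}[Proof of Lemma \ref{LemRough}]
By Lemma \ref{LemNoise}, outside an event of probability $r^Ce^{-\sqrt H}$ we have $\Xi_{y,l}\le c\eps H(1+|y|/r^4)^{1/4}$ for all $y$ and all $l\le r$. Lemma \ref{LemPop} then gives (i). Part (iii) follows in the same way, with the thresholds $c\eps H(1+|y-n|+t-l)$.

For (ii), use (i) with $H=r$, and stop if a population in $\{|x|\le2r^4\}$ exceeds $Cr^2$. A chain violating (ii) contains $j=\lfloor r^{7/2}/2\rfloor$ consecutive jumps inside this cube. The expected number of such sequences before stopping is at most $r^C(Cr^3)^j/j!\le e^{-r}$.
\end{proof}

To construct the process, let $\eta^{(k)}$ be the system in which only jumps within $\{|n|\le k\}$ are allowed. It splits into independent finite-dimensional chains, which do not explode because births occur at constant rate. The two lemmas apply to these systems. Disagreements between $\eta^{(k)}$ and $\eta^{(k+1)}$ travel along chains from the boundary of the cube. By Lemma \ref{LemRough}(ii) with $r=k^{1/4}$ and the Borel--Cantelli lemma, for all large $k$ the two systems agree on $\{|n|\le k/2\}\times[0,k^{1/4}]$.

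The limit is a solution. It grows at most polynomially by (i), so the lemmas apply to it and show that it stays in $\Omega$. The same use of chains gives pathwise uniqueness, hence the strong Markov property, and continuity in the initial state. The coupled pair of Section 3 is constructed in the same way.

\section*{Appendix B: Proofs of Lemmas \ref{LemDuh}, \ref{LemS} and \ref{LemPers}}

\begin{proof}[Proof of Lemma \ref{LemDuh}]
Note that $c\le q_U\le C$. First let $t\le k+1$, and put $\Phi=\int_k^t(\phi+q_UU)$. By \eqref{Noise}, the integrated form of $U'=\phi-q_UU$ holds on $[k,t]$ with error at most $\eps\Phi+C\eps^{-2}$. Integration by parts gives $|U-\bar U|\le2\eps\Phi+C\eps^{-2}$ there. Both $\int_k^t\phi$ and $\sup_{[k,t]}\bar U$ are at most $C\bar U(t)$. Hence $\Phi\le C\bar U(t)+C\eps^{-2}$, and
\[
|U(t)-\bar U(t)|\le C\eps\bar U(t)+C\eps^{-2}.
\]
Now iterate over the cells. The relative errors combine to at most $\sqrt\eps$, and the absolute errors decay geometrically.
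\end{proof}

\begin{proof}[Proof of Lemma \ref{LemS}]
Let $\underline s=\Lambda/(\mu_1+\beta f(b))\ge S^0-Cb$ and $q'=2Dd_1+\mu_1+\beta f(b)$. Then $q_U\le q'$ and $\Lambda+2Dd_1\underline s=q'\underline s$. Apply Lemma \ref{LemDuh} with $k=\lfloor t\rfloor-1$. It gives
\[
(\underline s-S_n(t)/N)_+\le\varrho\sup_{|y-n|\le1,\ t-2\le u\le t}(\underline s-S_y(u)/N)_++C\sqrt\eps,
\]
where $\varrho=e^{-q'}+(1-e^{-q'})2Dd_1/q'\le1-c$. Iterating $\lfloor R/2\rfloor$ times proves the lower bound. For the upper bound, apply the same argument to $(S_n/N-S^0)_+$, using $q_U\ge2Dd_1+\mu_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemPers}]
By iteration, it suffices to treat $T_0\le T\le2T_0$ and $|y-n|\le1$. Take $n=k=0$.

Since $\Re_0>1$, we can choose $b_0<\beta S^0f'(0)$, $\gamma>0$ and $L$ such that the principal Dirichlet eigenfunction $\varphi\ge0$ of $J$ on $\{|x|\le L\}$, extended by zero, satisfies
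\[
d_2J[\varphi]+(b_0-\mu_2)\varphi\ge\gamma\varphi .
\]
By Lemma \ref{LemS}, there are $b>0$ and an integer $R$ with the following property. If $I\le bN$ on $\{|x|\le L+R\}\times[t-R,t]$, then the infection rate at time $t$ is at least $b_0I_x$ for $|x|\le L$. Put $R_0=L+R+1$.

Let $l$ be the largest integer in $[1,T-1]$ such that $I>bN$ somewhere in $\{|x|\le L+R\}\times[l-1,l]$, and let $l=0$ if there is none. By \eqref{Trans}, some site of this cube has at least $B'$ infectives at time $l$, where $B'=B$ if $l=0$ and $B'=cbN$ otherwise. We claim that
\[
I_y(T)\ge c_1B'e^{\gamma(T-l)},\qquad|y|\le1,
\]
with $c_1$ independent of $T_0$, once $N$ is large.

If $T-l\le R+1$, this follows from \eqref{Trans}. Otherwise let $Z=\sum_x\varphi_xI_x$ and $l'=l+R$. By \eqref{Trans}, $Z(l')\ge cB'$. For $l'\le t\le T-1$, Lemma \ref{LemDuh} gives
\[
Z(t)\ge(1-o(1))\Big[e^{-q(t-l')}Z(l')+(q+\gamma)\int_{l'}^te^{-q(t-s)}Z(s)\dd s\Big].
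\]
The absolute error has been absorbed, since $\eps^{-2}=o(\sqrt N)$. Gronwall's inequality gives $Z(T-1)\ge\frac12Z(l')e^{\gamma(T-1-l')}$, and one more use of \eqref{Trans} proves the claim.

Finally, choose $T_0$ with $c_1e^{\gamma T_0}\ge1$, and take $\delta\le c_1cb$.
\end{proof}

\section*{Appendix C: Proof of Lemma \ref{LemEq}}

\begin{proof}
Suppose that the statement fails along a sequence $N\to\infty$, and recenter at the offending cells. By \eqref{Noise}, $\eta/N$ solves the integrated form of \eqref{Model} with errors $O(\eps)$ on unit time intervals. A subsequence therefore converges locally uniformly to a solution $(s_n,i_n)$ of \eqref{Model} on $\Z^D\times\mathbb R$, with $i_n\ge\delta_0$ and $s_n+i_n\le C_0$. Since $s_n'\ge\Lambda-Cs_n$, we also have $s_n\ge c$. It suffices to show that this solution is $E^*$.

Put $x=s-S^*$, $y=i-I^*$ and $g(u)=u-1-\ln u$. As in \cite{Kor,ZWL}, let $V=S^*g(s/S^*)+I^*g(i/I^*)$. Write $\bar s=s/S^*$, $\bar\imath=i/I^*$ and $\bar f=f(i)/f(I^*)$. The reaction terms contribute to $V'$ the amount
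\[
-\mu_1\frac{x^2}s+\beta S^*f(I^*)\left[\Big(3-\frac1{\bar s}-\frac{\bar s\bar f}{\bar\imath}-\frac{\bar\imath}{\bar f}\Big)+\Big(1-\frac1{\bar f}\Big)(\bar f-\bar\imath)\right]\le-\mu_1\frac{x^2}s .
\]
The inequality follows from the arithmetic-geometric mean inequality, (A1) and (A2). By convexity, the migration terms contribute at most $d_1J[S^*g(\bar s)]+d_2J[I^*g(\bar\imath)]$.

Let $w_n=e^{-\kappa|n|}$ and $\|x\|_w^2=\sum_nw_nx_n^2$. Then $|J[w]|\le C\kappa w$, and $V$ is comparable to $x^2+y^2$. So
\[
\frac{{\rm d}}{{\rm d}t}\sum_nw_nV_n\le-c\|x\|_w^2+C\kappa(\|x\|_w^2+\|y\|_w^2).
\]
To obtain dissipation in $y$, we use
\[
x'=d_1J[x]-(\mu_1+\beta f(i))x-\beta S^*(f(i)-f(I^*)).
\]
The operator $J$ is bounded for $\|\cdot\|_w$, and $f'\ge c$ on $[0,C_0]$. Hence
\[
\frac{{\rm d}}{{\rm d}t}\sum_nw_nx_ny_n\le-c\|y\|_w^2+C\|x\|_w(\|x\|_w+\|y\|_w).
\]
Choose $\alpha_0>0$ small, and then $\kappa$ small. The function $\mathcal H=\sum_nw_n(V_n+\alpha_0x_ny_n)$ is comparable to $\|x\|_w^2+\|y\|_w^2$ and satisfies $\mathcal H'\le-c\mathcal H$. It is bounded on $\mathbb R$, so it vanishes.
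\end{proof}

\section*{Appendix D: Proof of Lemma \ref{LemDefect}}

\begin{proof}
Let $\mathcal E$ be the finite set of integer pairs $(S,I)$ with $|(S,I)/N-E^*|\le\delta_1$. Fix $z=(i,j)$. We first bound the probability of a defect in a more general situation. The values of the two copies on the boundary $|n-i\rho|=K_0\rho$ may be arbitrary predictable processes in $\mathcal E$. The interior starts from any values in $\mathcal E$ at time $(j-1)\tau$, and the pair is killed when an interior value leaves $\mathcal E$. All functions below are set to $0$ after killing, and all sums run over interior sites.

Put $\Gamma_n=\eta_n-\eta_n'=(x_n,y_n)$ and $|\Gamma_n|=|x_n|+|y_n|$. The \emph{depth} of a site is its distance from the boundary. A shared channel with rates $r,r'$ fires in only one copy at rate $|r-r'|\le C|\Gamma_n|$; call such a transition \emph{one-sided}. A decoupled channel has the same one-sided transitions. In addition, it moves a nonzero coordinate of $\Gamma_n$ by $+1$ or $-1$, each at rate $\min(r,r')\ge cN$.

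\emph{Before the window.} Let $b_1=\beta f(I^*)$ and $b_2=\beta S^*f'(I^*)$, so that $0<b_2\le\mu_2$. The drift of $\Gamma$ is
\[
\big(d_1J[x]-(\mu_1+b_1)x-b_2y,\quad d_2J[y]+b_1x+(b_2-\mu_2)y\big),
\]
up to an error which is an arbitrarily small multiple of $|\Gamma_n|$ when $\delta_1$ is small. For $n$ of depth at least $\rho$, let
\[
Q_n=\sum_le^{-\kappa|l-n|}(b_1x_l^2+b_2y_l^2+\alpha_0x_ly_l).
\]
The cross terms produced by $b_1x^2+b_2y^2$ cancel. Choose $\alpha_0$ and $\kappa$ as in Appendix C, and then choose $\delta_1$. The drift of $\Gamma$ then contributes at most $-cQ_n$ to the drift of $Q_n$. The squared jumps add at most $C\sum_le^{-\kappa|l-n|}|\Gamma_l|\le C\sqrt{Q_n}$. The boundary adds at most $CN^2\rho^De^{-\kappa\rho}\le1$. So the drift of $Q_n$ is at most $-cQ_n+C$. Since $N^2e^{-c\tau}\le1$, we obtain $\EE|\Gamma_n|\le C$ at time $j\tau-N^{-1/2}$.

\emph{During the window.} Let $U_n=\sum_le^{-|l-n|}|\Gamma_l|$. Symmetric unit moves of a nonzero integer do not change the mean of its absolute value. So at all times the drift of $U_n$ is at most
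\[
C_2U_n+CN\rho^De^{-{\rm depth}(n)},
\]
where $C_2$ does not depend on $K_0$. It follows that $\EE|\Gamma_n|\le C$ throughout the window, at all sites of depth at least $2\rho$. The probability that a one-sided transition affects a site of depth at least $3\rho$ during the window is therefore at most $C\rho^DN^{-1/2}$.

In the absence of such transitions, each nonzero coordinate performs a simple random walk of rate at least $cN$ until it reaches $0$, where it stays. A simple random walk from $x$ avoids $0$ for $k$ steps with probability at most $C|x|/\sqrt k$. The window allows at least $c\sqrt N$ steps, except with probability $e^{-c\sqrt N}$. Hence, outside an event of probability $C\rho^DN^{-1/4}$, we have $\Gamma_n(j\tau)=0$ at all sites of depth at least $3\rho$.

\emph{After the window.} On that event, $U_n(j\tau)\le CN\rho^De^{-(K_0-4)\rho}$ for each site $n$ of the block $z$. By the drift bound and the maximal inequality, the probability that some such $U_n$ reaches $1$ by time $(j+1)\tau$ is at most $CN\rho^{2D}e^{C_2\tau-(K_0-4)\rho}$. This tends to $0$ if we take $K_0\ge5+10C_2T_0$. So a defect has probability at most $p_N$, uniformly over the initial values and the boundary processes.

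\emph{Several defects.} Add to the interior state a flag recording whether a disagreement has occurred in $z$. This gives a finite Markov chain, controlled by the boundary values $\mathbf b$, which range over a finite set. Let $\mathcal L_t^{\mathbf b}$ be its generator. The largest conditional probability $\Psi_z(t,\cdot)$ of a defect solves Bellman's equation
\[
\partial_t\Psi_z+\max_{\mathbf b}\mathcal L_t^{\mathbf b}\Psi_z=0
\]
on each side of the time $j\tau$, at which the flag is first tested. This is a finite Lipschitz system of ordinary differential equations, and a maximizing $\mathbf b$ gives an optimal control. By the bound just proved, $\Psi_z\le p_N$ at time $(j-1)\tau$.

Evaluate $\Psi_z$ along the true coupled process. Set it equal to $p_N$ before time $(j-1)\tau$, set it equal to $0$ once a value in $\mathcal Q(z)$ leaves $\mathcal E$, and keep it constant after time $(j+1)\tau$. The result is a bounded nonnegative supermartingale of finite variation. Its final value is the indicator that $z$ is a defect.

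Take a family of blocks whose boxes are pairwise at spatial distance at least $2$ or disjoint in time. Their supermartingales have no common jumps, except downward ones at their starting times. So their product is a supermartingale, and $k$ such blocks are all defects with probability at most $p_N^k$. Every finite set $F$ of blocks contains such a family of size at least $c|F|$, with $c$ depending only on $K_0$ and $D$. The defects are therefore $p_N^c$-sparse.
\end{proof}

\end{document}
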